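\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{A short proof of global positivity for linear and semilinear biharmonic heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Although the biharmonic heat kernel changes sign, Grunau, Miyake and Okabe found initial data for which the solution is positive at every point and at every time. We give a short, self-contained proof of their linear and semilinear theorems. No theory of Bessel functions is needed. The comparison of successive arches, on which the original proof depends, is replaced by a single differential identity, and the pointwise estimates follow from scaling. The positivity criterion extends to dimensions one and two.
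\end{abstract}

\section{Introduction}

We study the sign of the solution to the Cauchy problem
\begin{equation}\label{eq:lin}
 \partial_tu+(-\Delta)^2u=0\quad\text{in }\R^N\times(0,\infty),\qquad u(\cdot,0)=\varphi\quad\text{in }\R^N.
\end{equation}
For a tempered distribution $\varphi\in\mathcal S'$, this solution is
\[
 [S(t)\varphi](x):=\langle\varphi,G(x-\cdot,t)\rangle,\qquad
 G(x,t):=(2\pi)^{-N}\int_{\R^N}e^{ix\cdot\xi-t|\xi|^4}\,d\xi .
\]
Since $G$ changes sign, positive data need not give positive solutions. Gazzola and Grunau \cite{GG} showed that for non-negative, non-trivial $\varphi\in C_c^\infty(\R^N)$ the solution eventually becomes positive on each compact set, while remaining negative somewhere else. Ferrero, Gazzola and Grunau \cite[Proposition~A.6]{FGG} found that $\varphi(x)=|x|^{-\beta}$ gives an everywhere positive solution when $N=1$ and $\beta>0$ is small. Barbatis and Gazzola \cite[Problem~13]{BG} asked for the same in all dimensions.

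Grunau, Miyake and Okabe \cite{GMO} answered this question. Later, Miyake \cite{Mi} studied how the decay of the datum governs eventual global positivity for polyharmonic heat equations. Our aim is a simpler proof of Theorems~1.1--1.4 of \cite{GMO}, which we state with the same numbering. Put
\[
 b:=\begin{cases}(N+1)/2&\text{if }N\ge3,\\ 1/2&\text{if }N=1,2,\end{cases}
\]
so that $0<b<N$. Let $\F$ be the Fourier transform with kernel $(2\pi)^{-N/2}e^{-ix\cdot\xi}$. The value of a radial function $f$ on the sphere of radius $s$ is written $f(s)$.

\begin{Theorem}\label{thm:1}
Let $N\ge1$, and let $\varphi\in\mathcal S'$ have the following properties:
\begin{itemize}
\item[\rm(a)] $e^{-t|\cdot|^4}\F[\varphi]\in L^1(\R^N)$ for every $t>0$;
\item[\rm(b)] $\F[\varphi]$ is a positive radial function;
\item[\rm(c)] $\psi(s):=s^{N-b}\F[\varphi](s)$ is non-increasing on $(0,\infty)$.
\end{itemize}
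Then $[S(t)\varphi](x)>0$ for all $x\in\R^N$ and $t>0$.
\end{Theorem}

For $N\ge3$ we have $N-b=(N-1)/2$, so this is \cite[Theorem~1.1]{GMO} without the assumption $\psi\in C^1$. Next, for $\beta\in(0,N)$, set
\[
 \varphi_\beta(x):=|x|^{-\beta},\qquad u_\beta(x,t):=[S(t)\varphi_\beta](x).
\]

\begin{Theorem}\label{thm:2}
Let $N\ge1$ and $\beta\in(0,N)$.
\begin{itemize}
\item[\rm(i)] There are numbers $b<\beta_1\le\beta_2<N$, depending only on $N$, such that $u_\beta>0$ on $\R^N\times(0,\infty)$ if $\beta<\beta_1$, while $u_\beta$ takes negative values if $\beta>\beta_2$.
\item[\rm(ii)] If $u_\beta>0$ on $\R^N\times(0,\infty)$, then for some $K_*=K_*(N,\beta)>0$,
\[
 u_\beta(x,t)\ge\frac{K_*}{|x|^\beta+t^{\beta/4}}\quad\text{on }\R^N\times(0,\infty).
\]
\item[\rm(iii)] Whatever the sign of $u_\beta$, for some $K^*=K^*(N,\beta)>0$,
\[
 |u_\beta(x,t)|\le\frac{K^*}{|x|^\beta+t^{\beta/4}}\quad\text{on }\R^N\times(0,\infty).
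\]
\end{itemize}
\end{Theorem}

For $N\ge2$ the lower bound for $\beta_1$ is the one in \cite{GMO}. For $N=1$ it improves $7/16$ to $1/2$.

The remaining two theorems concern the semilinear problem
\begin{equation}\label{eq:semi}
 \partial_tu+(-\Delta)^2u=F_p(u):=|u|^{p-1}u\quad\text{in }\R^N\times(0,\infty),\qquad u(\cdot,0)=\ve\varphi_\beta,
\end{equation}
where
\begin{equation}\label{eq:p}
 N\ge1,\qquad p>1+\frac4N,\qquad \beta=\frac4{p-1}\in(0,N).
\end{equation}
We use the notion of solution from \cite{GMO}. Here $BC$ stands for bounded and continuous.

\begin{Definition}\label{def}
A global-in-time solution to \eqref{eq:semi} is a function $u\in C((0,\infty);BC(\R^N))$ with
\[
 u(x,t)=\ve u_\beta(x,t)+\int_0^t[S(t-s)F_p(u(\cdot,s))](x)\,ds\qquad(x\in\R^N,\ t>0).
\]
\end{Definition}

\begin{Theorem}\label{thm:3}
Assume \eqref{eq:p} and that $u_\beta>0$ on $\R^N\times(0,\infty)$. There is $M_*=M_*(N,p)>0$ such that, for all small $\ve>0$, problem \eqref{eq:semi} has a global-in-time solution with
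\[
 u(x,t)\ge\frac{\ve M_*}{|x|^\beta+t^{\beta/4}}\quad\text{on }\R^N\times(0,\infty).
\]
\end{Theorem}

By Theorem~\ref{thm:2}, the positivity assumption holds whenever $p>1+4/\beta_1$.

\begin{Theorem}\label{thm:4}
Assume \eqref{eq:p}. There is $M^*=M^*(N,p)>0$ such that, for all small $\ve>0$, problem \eqref{eq:semi} has a global-in-time solution with
\[
 |u(x,t)|\le\frac{\ve M^*}{|x|^\beta+t^{\beta/4}}\quad\text{on }\R^N\times(0,\infty).
\]
\end{Theorem}

The proof in \cite{GMO} depends on a theorem of Lorch, Muldoon and Szego, quoted there as Proposition~2.1, by which the weighted areas under successive arches of $s^{1/2}J_\nu(s)$ decrease for $\nu\ge1/2$. Results of this kind go back to Makai \cite{Mak}. The closest later work we know is by Cho, Chung and Park \cite[Theorems~4.1 and~5.1]{CCP}, whose criteria for sine and Hankel transforms also imply Theorem~\ref{thm:1} for $N\ge3$. They enumerate the zeros of the kernel, compare neighbouring arches by Sturm's theorem, and sum an alternating series. Our proof makes three simplifications.

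\begin{itemize}
\item Only the sign of one primitive $Y$ matters. For $N\ge3$ it solves $Y'''+qY'=0$ with $q'\ge0$, and its sign can be read off from
\[
 \bigl(2YY''-(Y')^2+qY^2\bigr)'=q'Y^2 .
\]
No zeros are enumerated and no arches are compared. The identity is classical in the theory of third order equations and is usually attributed to Mammana; see \cite{Ha,La} for that theory. The resulting inequality $Y\ge0$ is also known, since it follows from \cite{Mak}. We have not seen the identity used to prove it.
\item The recurrences and inductive asymptotics of \cite[Lemmas~3.1 and~3.2]{GMO} are replaced by the continuity of $u_\beta$ on a compact parabolic hemisphere.
\item The estimate \cite[Proposition~4.1]{GMO}, which relies on \cite[Lemmas~7.1 and~7.2]{FGG}, is replaced by the standard bound for a convolution of two homogeneous kernels, applied in space-time.
\end{itemize}
From \cite{GMO} we keep the radial Fourier representation, the ideas of perturbing $\beta$ and of letting $\beta\to N$, and the contraction argument. Besides basic analysis, we quote only the Fourier transform of $|x|^{-\beta}$.

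Section~\ref{sec:2} contains the basic formulas and the inequality $Y\ge0$. The linear problem is treated in Section~\ref{sec:3} and the semilinear problem in Section~\ref{sec:4}.

\section{Preliminaries}\label{sec:2}

\subsection{The fundamental solution}

For $z=(x,t)\in\R^{N+1}$ put
\[
 \rho(z):=\max\{|x|,|t|^{1/4}\}.
\]
This function satisfies the triangle inequality and $\rho(\lambda x,\lambda^4t)=\lambda\rho(x,t)$ for $\lambda>0$. The set $\{\rho<R\}$ has measure $cR^{N+4}$. Hence $\rho^{-a}$ is integrable near the origin if $a<N+4$, and near infinity if $a>N+4$. Also,
\begin{equation}\label{eq:comp}
 \rho(x,t)^\beta\le|x|^\beta+t^{\beta/4}\le2\rho(x,t)^\beta\qquad(t\ge0).
\end{equation}

We have $G(x,t)=t^{-N/4}g(t^{-1/4}x)$, where $g:=G(\cdot,1)$ is a real Schwartz function with $\F[g](\xi)=(2\pi)^{-N/2}e^{-|\xi|^4}$. Evaluating $\F[g]$ and its Laplacian at $0$ gives $\int g\,dx=1$ and $\int|x|^2g\,dx=0$. In particular, $g$ is negative somewhere.

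Set $G=0$ for $t\le0$. Since $|g(y)|\le C\min\{1,|y|^{-N-4}\}$, we have
\begin{equation}\label{eq:G}
 |G(z)|\le C|t|\rho(z)^{-N-4}\le C\rho(z)^{-N},
\end{equation}
and so $G$ is continuous on $\R^{N+1}\setminus\{0\}$.

\subsection{Radial Fourier integrals}

Let $d\omega$ be the normalised surface measure on the unit sphere $\mathbb S^{N-1}$, and put
\[
 j(r):=\int_{\mathbb S^{N-1}}\cos(r\omega_1)\,d\omega .
\]
Then $j$ is smooth, $|j|\le1$, and $j>0$ on $[0,1]$. The function $j(|x|)$ is the average of the plane waves $e^{ix\cdot\omega}$, so it is annihilated by $\Delta+1$. That is,
\begin{equation}\label{eq:j}
 j''+\frac{N-1}{r}\,j'+j=0 .
\end{equation}
If $\varphi$ satisfies (a) and (b), then the definition of $\F$ on $\mathcal S'$ and polar coordinates give
\begin{equation}\label{eq:rep}
\begin{split}
 [S(t)\varphi](x)&=(2\pi)^{-N/2}\int_{\R^N}\F[\varphi](\xi)\,e^{ix\cdot\xi-t|\xi|^4}\,d\xi\\
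 &=c_N\int_0^\infty s^{N-1}\F[\varphi](s)\,e^{-ts^4}j(|x|s)\,ds,\qquad c_N>0 .
\end{split}
\end{equation}
We shall also use the classical formula \cite[Chapter~V, \S1]{St}
\begin{equation}\label{eq:riesz}
 \F[\varphi_\beta](\xi)=c_{N,\beta}|\xi|^{\beta-N}\quad\text{in }\mathcal S',\qquad c_{N,\beta}>0,\quad 0<\beta<N .
\end{equation}

\subsection{A non-negative primitive}

\begin{Lemma}\label{lem:Y}
For every $N\ge1$ and $r>0$,
\[
 Y(r):=\int_0^rs^{b-1}j(s)\,ds\ge0 .
\]
\end{Lemma}

\begin{proof}
Let first $N\ge3$, and put $k:=b-1=(N-1)/2$. As $Y'=r^kj$, equation \eqref{eq:j} becomes
\[
 Y'''+qY'=0,\qquad q(r):=1-\frac{k(k-1)}{r^2}.
\]
If $N=3$, then $q=1$ and $Y=1-\cos r$. If $N>3$, then $k>1$ and $q'>0$. The function
\[
 E:=2YY''-(Y')^2+qY^2
\]
satisfies
\[
 E'=2Y(Y'''+qY')+q'Y^2=q'Y^2 .
\]
Near $0$ we have $Y>0$, $Y=O(r^{k+1})$, $Y'=O(r^k)$ and $Y''=O(r^{k-1})$, so $E(r)=O(r^{2k})\to0$. Therefore $E>0$ on $(0,\infty)$. At a zero of $Y$ we would have $E=-(Y')^2\le0$. Hence $Y$ has no positive zero, and $Y>0$.

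Now let $N\le2$, so that $b=1/2$. Then
\[
 Y(r)=\int_{\mathbb S^{N-1}}|\omega_1|^{-1/2}\,\Phi(r|\omega_1|)\,d\omega,\qquad
 \Phi(r):=\int_0^r\frac{\cos s}{\sqrt s}\,ds ,
\]
and it suffices to check the familiar fact that the Fresnel integral $\Phi$ is positive. This is clear for $r\le a:=\pi/2$. For $r>a$, use $\cos s\ge1-s/a$ on $[0,a]$ and integrate by parts on $[a,r]$:
\[
 \Phi(r)\ge\frac43\sqrt a+\Bigl[\frac{1+\sin s}{\sqrt s}\Bigr]_a^r+\int_a^r\frac{1+\sin s}{2s^{3/2}}\,ds
 \ge\frac1{\sqrt a}\Bigl(\frac{2\pi}3-2\Bigr)>0 .\qedhere
\]
\end{proof}

\section{Positive solutions to the linear problem}\label{sec:3}

\subsection{General data}

\begin{proof}[\bf Proof of Theorem~\ref{thm:1}]
For $x=0$ the integrand in \eqref{eq:rep} is positive. Let $r:=|x|>0$. By (b) and (c), the function
\[
 W(s):=\psi(s/r)\,e^{-t(s/r)^4}
\]
decreases strictly to $0$. Thus $W(s)=\mu((s,\infty))$ for almost every $s$, where the Stieltjes measure $\mu=-dW$ gives positive mass to every open interval in $(0,\infty)$. By \eqref{eq:rep} and Fubini's theorem,
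\[
 [S(t)\varphi](x)=c_Nr^{-b}\int_0^\infty W(s)Y'(s)\,ds=c_Nr^{-b}\int_{(0,\infty)}Y\,d\mu .
\]
Fubini's theorem applies because $|Y'(s)|\le s^{b-1}$ and $\int_0^\infty W(s)s^{b-1}\,ds<\infty$ by (a). Finally, $\int Y\,d\mu>0$, since $Y\ge0$ by Lemma~\ref{lem:Y} and $Y>0$ on $(0,1]$.
\end{proof}

\begin{Remark}
This argument uses only that $e^{-ts^4}$ decreases strictly to $0$. It therefore also proves Theorem~\ref{thm:1} for $\partial_t+(-\Delta)^m$ with any integer $m\ge1$, if $e^{-t|\cdot|^4}$ in (a) is replaced by $e^{-t|\cdot|^{2m}}$.
\end{Remark}

\subsection{The data $|x|^{-\beta}$}

Set $u_\beta(x,0):=|x|^{-\beta}$ for $x\ne0$. A change of variables in the convolution gives
\begin{equation}\label{eq:scale}
 u_\beta(\lambda x,\lambda^4t)=\lambda^{-\beta}u_\beta(x,t)\qquad(\lambda>0).
\end{equation}
So $u_\beta$ is determined by its values on the compact set
\[
 \Sigma:=\{(x,t):\rho(x,t)=1,\ t\ge0\}.
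\]

\begin{Lemma}\label{lem:cont}
The map $(\beta,z)\mapsto u_\beta(z)$ is continuous on $(0,N)\times\Sigma$.
\end{Lemma}

\begin{proof}
Write $\varphi_\beta=f_\beta+h_\beta$ with $f_\beta(y):=\max\{|y|,1/2\}^{-\beta}$. For $(x,t)\in\Sigma$,
\[
 u_\beta(x,t)=\int_{\R^N}g(y)f_\beta(x-t^{1/4}y)\,dy+\int_{|y|\le1/2}G(x-y,t)h_\beta(y)\,dy .
\]
This includes the case $t=0$, where $|x|=1$ and both sides equal $1$. In the second integral $\rho(x-y,t)\ge1/2$. Hence both integrands are continuous in $(\beta,x,t)$ for $y\ne0$. For $\beta\le\gamma<N$ they are bounded by $2^N|g(y)|$ and $C|y|^{-\gamma}$ respectively, and dominated convergence applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:2}]
By Lemma~\ref{lem:cont}, the quantities
\[
 m(\beta):=\min_\Sigma u_\beta,\qquad K(\beta):=\max_\Sigma|u_\beta|
\]
are finite and continuous in $\beta$. By \eqref{eq:scale},
\begin{equation}\label{eq:two}
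 m(\beta)\rho^{-\beta}\le u_\beta,\qquad|u_\beta|\le K(\beta)\rho^{-\beta}\qquad\text{on }\R^N\times(0,\infty).
\end{equation}
Since $u_\beta=1$ on $\Sigma\cap\{t=0\}$, the function $u_\beta$ is positive on $\R^N\times(0,\infty)$ if and only if $m(\beta)>0$. In view of \eqref{eq:comp}, this proves (ii) with $K_*=m(\beta)$ and (iii) with $K^*=2K(\beta)$.

We turn to (i). By \eqref{eq:riesz}, $\varphi_\beta$ satisfies (a) and (b), and $\psi(s)=c_{N,\beta}s^{\beta-b}$. Theorem~\ref{thm:1} therefore gives $m>0$ on $(0,b]$. By continuity, $m>0$ on $(0,\beta_1)$ for some $\beta_1\in(b,N)$.

Now choose $x_0$ with $g(x_0)<0$. By \eqref{eq:rep}, \eqref{eq:riesz} and dominated convergence,
\[
 \frac{(2\pi)^{N/2}}{c_{N,\beta}}\,u_\beta(x_0,1)=\int_{\R^N}|\xi|^{\beta-N}e^{ix_0\cdot\xi-|\xi|^4}\,d\xi
 \longrightarrow(2\pi)^Ng(x_0)<0
\]
as $\beta\nearrow N$. So $u_\beta(x_0,1)<0$ for all $\beta$ in some interval $(\beta_2,N)$, and necessarily $\beta_2\ge\beta_1$.
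\end{proof}

\section{Positive solutions to the semilinear problem}\label{sec:4}

Fix $\beta\in(0,N)$, and let $X$ be the Banach space of continuous functions $v$ on $\R^N\times(0,\infty)$ with
\[
 \|v\|:=\sup\rho^\beta|v|<\infty .
\]
Each $v\in X$ tends to $0$ as $|x|\to\infty$, uniformly in $t$. Hence $X\subset C((0,\infty);BC(\R^N))$. If functions are extended by $0$ to $t\le0$, the Duhamel integral $\int_0^tS(t-s)f(\cdot,s)\,ds$ is the convolution $G*f$ on $\R^{N+1}$.

\begin{Lemma}\label{lem:conv}
There is $A=A(N,\beta)$ such that every continuous $f$ on $\R^N\times(0,\infty)$ with $|f|\le\rho^{-\beta-4}$ satisfies $G*f\in X$ and $\|G*f\|\le A$.
\end{Lemma}

\begin{proof}
By \eqref{eq:G}, $|G*f|\le CI$, where
\[
 I(z):=\int_{\R^{N+1}}\rho(z-w)^{-N}\rho(w)^{-\beta-4}\,dw .
\]
Since $I(\lambda x,\lambda^4t)=\lambda^{-\beta}I(x,t)$, it is enough to bound $I(z)$ for $\rho(z)=1$. The triangle inequality then bounds the integrand by a constant times
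\[
\begin{cases}
 \rho(w)^{-\beta-4}&\text{if }\rho(w)\le1/2,\\
 \rho(z-w)^{-N}&\text{if }1/2<\rho(w)\le2\quad(\text{so that }\rho(z-w)\le3),\\
 \rho(w)^{-N-\beta-4}&\text{if }\rho(w)>2 .
\end{cases}
\]
All three contributions are bounded independently of $z$, because $0<\beta<N$.

It remains to check continuity. The kernel $G_\delta:=G\min\{1,\rho/\delta\}^{N+1}$ is continuous on $\R^{N+1}$ and bounded by $C_\delta(1+\rho)^{-N}$. As $(1+\rho)^{-N}\rho^{-\beta-4}$ is integrable, $G_\delta*f$ is continuous by dominated convergence. If $\rho(z)\ge2\delta$, then
\[
 |(G-G_\delta)*f(z)|\le C\rho(z)^{-\beta-4}\int_{\{\rho<\delta\}}\rho(w)^{-N}\,dw=C'\delta^4\rho(z)^{-\beta-4}.
\]
Thus $G_\delta*f\to G*f$ locally uniformly on $\R^N\times(0,\infty)$ as $\delta\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorems~\ref{thm:3} and~\ref{thm:4}]
Write $K=K(\beta)$. Then $u_\beta\in X$ and $\|u_\beta\|\le K$. Let $B$ be the closed ball of radius $2\ve K$ about $0$ in $X$. Since $\beta p=\beta+4$, for $v,w\in B$ we have
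\[
 |F_p(v)-F_p(w)|\le p(2\ve K)^{p-1}\|v-w\|\,\rho^{-\beta-4}.
\]
Lemma~\ref{lem:conv} gives
\begin{equation}\label{eq:lip}
 \|G*F_p(v)-G*F_p(w)\|\le\theta\|v-w\|,\qquad\theta:=Ap(2\ve K)^{p-1}.
\end{equation}
Taking $w=0$ shows that $\|G*F_p(v)\|\le2\ve K\theta$.

Let $\ve$ be so small that $\theta\le1/2$. Then $v\mapsto\ve u_\beta+G*F_p(v)$ is a contraction of $B$ into itself. Its fixed point $u$ is a solution in the sense of Definition~\ref{def}. By \eqref{eq:comp}, this proves Theorem~\ref{thm:4} with $M^*=4K$.

If $u_\beta>0$, then $m(\beta)>0$, and \eqref{eq:two} and \eqref{eq:lip} yield
\[
 u\ge\ve\bigl(m(\beta)-2K\theta\bigr)\rho^{-\beta}.
\]
Since $\theta\to0$ as $\ve\to0$, Theorem~\ref{thm:3} follows with $M_*=m(\beta)/2$.
\end{proof}

\end{document}
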